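\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp Conditions for Local Asymptotic Normality\\ of Stationary Gaussian Arrays}
\author{Claude}
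\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local asymptotic normality (LAN) for triangular arrays of stationary Gaussian time series without power-law bounds, polynomial rates or smoothness of the spectral density in the frequency. The result contains the main theorem of Chong and Mies (2025). It rests on a non-asymptotic trace approximation for Toeplitz matrices whose error is of optimal order. For densities of power-law type, we obtain a necessary and sufficient condition for LAN with Whittle's information, as well as conditions for efficiency of the global maximum likelihood estimator. We settle both questions left open by Chong and Mies: LAN and efficiency hold for fractional Ornstein--Uhlenbeck processes whenever the mesh vanishes and the span diverges, and for autoregressions throughout the mildly integrated range. We also treat mixed fractional Brownian motion at the boundary of identifiability.
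\end{abstract}

\noindent\emph{Keywords:} Christoffel function; fractional Ornstein--Uhlenbeck process; local asymptotic normality; maximum likelihood estimator; mildly integrated process; Toeplitz matrix

\section{Introduction}

The accuracy with which a stationary Gaussian model can be estimated is usually read off its spectral density. Let $\P^n_\theta$ be the law of $n$ observations with spectral density $f_n^\theta$, where $\theta$ ranges over an open set $\Theta\subset\R^M$. Whittle's approximation to the Fisher information is
\[
I_n(\theta)=\frac n{4\pi}\int_{-\pi}^\pi\nabla\log f_n^\theta(\la)\,\nabla\log f_n^\theta(\la)^T\,d\la .
\]
If $R_n^TI_n(\theta_0)R_n\to I$, one expects \emph{local asymptotic normality (LAN)} with rate $R_n$ and information $I$. This means that under $\P^n_{\theta_0}$, for some random vectors $\xi_n$,
\begin{equation}\label{eq:LAN}
\xi_n\stackrel d\longrightarrow\calN(0,I),\qquad
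\log\frac{d\P^n_{\theta_0+R_na}}{d\P^n_{\theta_0}}-a^T\xi_n+\frac12a^TIa\stackrel\P\longrightarrow0\quad(a\in\R^M).
\end{equation}
The H\'ajek--Le Cam theorem then identifies $\calN(0,I^{-1})$ as the best possible limit law of an estimator \citep{IH}. For densities that do not depend on $n$, this theory is due to \citet{Da}, \citet{LRR} and \citet{Co}. \citet{BF} found that high-frequency sampling calls for nondiagonal $R_n$.

The closest earlier work is \citet{CM}, who prove \eqref{eq:LAN} for general arrays. They assume that $R_n$ decays polynomially and that $f_n^\theta$, its reciprocal and three parameter derivatives obey a system of power-law bounds. When $f_n^\theta$ develops a nonintegrable pole, they also limit its size in terms of $\|R_n\|$. This confines their result for autoregressive roots $1-c/n^\alpha$ to $\alpha<\frac15$, and it forces a minimal growth of the time span for fractional Ornstein--Uhlenbeck (fOU) processes. They leave open whether either restriction is needed.

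We show that neither is, and we determine what is needed instead. Theorem~\ref{thm:LAN} derives LAN from two properties: the score is close to a trigonometric polynomial of degree $m=o(n)$, and $\log f_n^{\theta_0}$ does not oscillate too strongly on scales above $1/m$. It contains Theorem~1 of \citet{CM}, and its oscillation condition is sharp. For densities of power-law type, Theorem~\ref{thm:iff} gives a necessary and sufficient condition. Theorem~\ref{thm:MLE} passes from a suitable root of the likelihood equation, which is what \citet{CM} obtain, to the global maximum likelihood estimator (MLE) and its moments.

Several recent papers deal with particular arrays. \citet{ST} study noisy fractional Brownian motion. \citet{CSZ} study a mixed fOU process with $H>\frac34$ and a polynomial mesh, and \citet{CSXZ} consider mixtures with a Brownian motion at the critical value $H=\frac34$. \citet{SW} prove LAN and asymptotic normality of the MLE for the scale and roughness of a random field on a fixed domain, with the other parameters held fixed.

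Our proofs never compare the inverse of a Toeplitz matrix with the Toeplitz matrix of the reciprocal symbol. They reduce the Fisher information to the diagonal of the Christoffel--Darboux kernel and show that this diagonal is equidistributed on short arcs. For a fixed measure, such questions go back to \citet{MNT} and \citet{Si}. We measure oscillation by the $A_\infty$ characteristic of \citet{Hr}, whose Poisson analogue was brought to orthogonal polynomials by \citet{BD}. We also borrow the product construction of \citet{In}, the kernel comparison of \citet{Lu} and the scheme of \citet{IH} for tail bounds.

Section~\ref{sec:main} states the main results and Section~\ref{sec:ex} the applications. Appendix~\ref{app:reg} derives our assumptions from power-law bounds, and Appendix~\ref{app:ex} proves the corollaries. Appendix~\ref{app:tools} collects the technical tools, and Appendix~\ref{app:proofs} contains the remaining proofs.

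\section{LAN Property and Efficiency of the MLE}\label{sec:main}

Functions of the frequency are defined on the circle $(-\pi,\pi]$. Let $J(\la,t)$ be the set of points within arc distance $t$ of $\la$. We write $\av h_J$ for the mean of $h$ over $J$ and $\av h$ for its mean over the circle. Further, $\hat h(k)=\av{he^{-ik\cdot}}$ and $(g*h)(\la)=\av{g(\la-\cdot)h}$, and $P_t$ is the Poisson kernel with $\hat P_t(k)=e^{-t|k|}$. The letter $K$ stands for constants that are independent of $n$ and may change at each occurrence.

Let $\calF$ be the class of positive functions $f$ with $f,\log f\in L^1$. For $f\in\calF$ and $m\ge1$, put
\begin{equation}\label{eq:D}
\omega_f(t)=\sup_\la\bigl\{\log\av f_{J(\la,t)}-\av{\log f}_{J(\la,t)}\bigr\},\qquad
D_f(m)=\int_{1/m}^\infty\frac{1+\omega_f(t)}{t^2}\,dt .
\end{equation}
Thus $\omega_f(t)\ge0$ compares the arithmetic and geometric means of $f$ on bands of width $2t$, and $D_f(m)\ge m$. We measure scores in the norm
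\[
\|h\|_{n,f}^2=n\av{|h|^2(1+w_{n,f})},\qquad w_{n,f}=f\exp(-P_{1/n}*\log f).
\]

We observe $X_n\sim\calN(0,T_n(f_n^\theta))$, where $T_n(f)=(2\pi\hat f(j-k))_{j,k=1}^n$, and denote the log-likelihood by $l_n$. Each $f_n^\theta\in\calF$ is even, and $\theta\mapsto f_n^\theta$ is continuously differentiable as a map into $L^1$. For the true value $\theta_0$ and matrices $R_n$, we abbreviate
\[
f_n=f_n^{\theta_0},\quad\|\cdot\|_n=\|\cdot\|_{n,f_n},\quad\theta_n(a)=\theta_0+R_na,\quad
s_n^a=\frac{R_n^T\nabla f_n^{\theta_n(a)}}{f_n},\quad s_n=s_n^0 .
\]

\begin{assumption}[Information]\label{ass:1}
The matrices $R_n$ are invertible, $R_n\to0$, and there is a positive definite $I$ such that
\begin{gather}
R_n^TI_n(\theta_0)R_n=\tfrac n2\av{s_ns_n^T}\to I,\label{eq:info}\\
\sup_{|a|\le r}\|s_n^a-s_n\|_n\to0\quad\text{for all }r>0.\label{eq:diff}
\end{gather}
\end{assumption}

\begin{assumption}[Regularity]\label{ass:2}
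There are integers $m_n\ge1$ and even $\R^M$-valued trigonometric polynomials $u_n$ of degree at most $m_n$ such that
\[
\|s_n-u_n\|_n\to0\qquad\text{and}\qquad D_{f_n}(m_n)=o(n).
\]
\end{assumption}

If $\omega_{f_n}$ is uniformly bounded, which is Muckenhoupt's $A_\infty$ condition, any $m_n=o(n)$ satisfies the last requirement. The same is true for the following class. Given $A\ge1$ and $\alpha\in[0,1)$, let $\calG_n(A,\alpha)$ consist of the even positive functions that are locally absolutely continuous on $(0,\pi]$ and satisfy
\begin{equation}\label{eq:G}
|\la f'(\la)|\le Af(\la)\quad(0<\la\le\pi),\qquad f(\la)\le Af(1/n)(n\la)^{-\alpha}\quad(0<\la\le1/n).
\end{equation}
Above the frequency $1/n$, these functions may follow power laws of any order.

\begin{theorem}\label{thm:LAN}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, \eqref{eq:LAN} holds with $\xi_n=R_n^T\nabla l_n(\theta_0)$, uniformly for $a$ in compact sets. There are random vectors $\hat\theta_n$ such that $\P^n_{\theta_0}(\nabla l_n(\hat\theta_n)=0)\to1$ and
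\begin{equation}\label{eq:lin}
R_n^{-1}(\hat\theta_n-\theta_0)-I^{-1}\xi_n\stackrel\P\longrightarrow0 .
\end{equation}
They are asymptotically efficient: with $Z\sim\calN(0,I^{-1})$,
\begin{equation}\label{eq:eff}
\sup_{|b|\le r}\bigl|\E_{\theta_n(b)}\psi\bigl(R_n^{-1}(\hat\theta_n-\theta_n(b))\bigr)-\E\psi(Z)\bigr|\to0
\end{equation}
for all $r>0$ and all a.e.\ continuous $\psi$ with $\sup_z|\psi(z)|e^{-\eps|z|^2}<\infty$ for every $\eps>0$.
\end{theorem}

Proposition~\ref{prop:CM} shows that the hypotheses of \citet{CM} imply ours. Proposition~\ref{prop:sharp} shows that the theorem fails if $o(n)$ in Assumption~\ref{ass:2} is relaxed to $\eps n$, however small $\eps>0$ is. Within the class \eqref{eq:G}, we can say exactly when Whittle's information gives the right answer.

\begin{theorem}\label{thm:iff}
Suppose that Assumption~\ref{ass:1} holds, $f_n\in\calG_n(A,\alpha)$ and $\|s_n\|_n=O(1)$. (The last condition is automatic if $\alpha=0$.) Then \eqref{eq:LAN} holds if and only if
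\begin{equation}\label{eq:S}
n\sum_{|k|>\delta n}|\hat s_n(k)|^2\to0\quad\text{for every }\delta>0 .
\end{equation}
In that case, all conclusions of Theorem~\ref{thm:LAN} hold.
\end{theorem}

Condition \eqref{eq:S} says that lags comparable to the sample size carry a negligible share of the information.

As in \citet{CM}, the estimator in Theorem~\ref{thm:LAN} is a local maximizer selected near $\theta_0$. To handle the global maximizer, we need an identifiability condition. It is stated in terms of
\[
\calH_n(\theta)^2=n\Bigl\langle\Bigl(\frac{f_n^\theta-f_n}{f_n^\theta+f_n}\Bigr)^2\Bigr\rangle .
\]

\begin{theorem}\label{thm:MLE}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, let $\Theta_0$ be a compact neighborhood of $\theta_0$, and let $\Theta_1\subset\Theta$ be a neighborhood of $\Theta_0$. Suppose that for large $n$ and all $\theta\in\Theta_1$, we have $f_n^\theta\in\calG_n(A,\alpha)$ and
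\begin{equation}\label{eq:glob}
|R_n^{-1}(\theta-\theta_0)|+\|R_n^T\nabla\log f_n^\theta\|_{n,f_n^\theta}\le K(1+\calH_n(\theta))^K .
\end{equation}
Then every measurable maximizer of $l_n$ over $\Theta_0$ satisfies \eqref{eq:lin}, and it satisfies \eqref{eq:eff} for all a.e.\ continuous $\psi$ bounded by a polynomial.
\end{theorem}

\section{Applications}\label{sec:ex}

We revisit the three models of \citet{CM}. In this section, rates and information matrices are evaluated at the true parameter. The spectral density of fractional Gaussian noise is
\[
f_H(\la)=C_H(1-\cos\la)\sum_{k\in\mathbb Z}|\la+2\pi k|^{-1-2H},\qquad C_H=\frac{\Gamma(2H+1)\sin(\pi H)}\pi .
\]
For a mesh $\Delta_n\to0$, put $\tau_n=\log\Delta_n^{-1}$ and
\[
S_n(\si^2)=\frac1{\sqrt n}\begin{pmatrix}1&0\\2\si^2\tau_n&1\end{pmatrix},\qquad
V(H,\si^2)=\tfrac12\av{vv^T},\quad v=\begin{pmatrix}\partial_H\log f_H\\ \si^{-2}\end{pmatrix}.
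\]
The matrix $V$ is positive definite because $\partial_H\log f_H$ is not constant.

\subsection{Infill Asymptotics at the Critical Boundary}

We observe the $n=\lfloor T/\Delta_n\rfloor$ increments of $\si_1B^{H_1}+\si_2B^{H_2}$ on a fixed interval $[0,T]$. The two fractional Brownian motions are independent, $0<H_1<H_2<1$, and $\theta=(H_1,\si_1^2,H_2,\si_2^2)$. LAN holds if $H_2-H_1<\frac14$ \citep{CM}, while $(H_2,\si_2^2)$ cannot be estimated consistently if $H_2-H_1>\frac14$ \citep{vZ}. In the remaining case, the rates are logarithmic.

\begin{corollary}\label{cor:mix}
If $H_2-H_1=\frac14$, the conclusions of Theorem~\ref{thm:LAN} hold with
\begin{gather*}
R_n=\diag\bigl(S_n(\si_1^2),\tau_n^{-3/2},\tau_n^{-1/2}\bigr),\\
I=\diag\biggl(V(H_1,\si_1^2),\ \frac{T\beta^2}{2\pi}\begin{pmatrix}4/3&-\si_2^{-2}\\-\si_2^{-2}&\si_2^{-4}\end{pmatrix}\biggr),\qquad
\beta=\frac{\si_2^2C_{H_2}}{\si_1^2C_{H_1}} .
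\end{gather*}
\end{corollary}

We make no claim about the global MLE in this model.

\subsection{Joint Infill and Long-Span Asymptotics}

Let $X$ be the stationary solution of $dX_t=-\kappa X_t\,dt+\si\,dB_t^H$, where $\theta=(\kappa,H,\si^2)\in\Theta=(0,\infty)\times(0,1)\times(0,\infty)$. We observe $X_{i\Delta_n}$ for $i=1,\dots,n$.

\begin{corollary}\label{cor:OU}
Suppose that $\Delta_n\to0$ and $T=n\Delta_n\to\infty$. For every $\theta_0\in\Theta$ and every compact neighborhood $\Theta_0\subset\Theta$ of $\theta_0$, the conclusions of Theorems~\ref{thm:LAN} and~\ref{thm:MLE} hold with
\[
R_n=\diag\bigl(T^{-1/2},S_n(\si^2)\bigr),\qquad I=\diag\bigl(1/(2\kappa),V(H,\si^2)\bigr).
\]
\end{corollary}

\citet{CM} require $T\sim C\Delta_n^{-\beta}$ with $\beta>0$ and $1+\frac14\beta-5H+2H^2>0$. Here $T$ may diverge arbitrarily slowly, as in the Markovian result of \citet{Go}.

\subsection{Mildly Integrated Autoregressions}

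Let $X^{(n)}$ be the stationary solution of
\[
X_t^{(n)}=(1-ca_n)X_{t-1}^{(n)}+\si(1-\mathsf B)^{-d}\eps_t ,
\]
where $\mathsf B$ is the lag operator and $(\eps_t)$ is standard Gaussian white noise. The parameter is $\theta=(c,d,\si^2)\in\Theta=(0,\infty)\times(-\infty,\frac12)\times(0,\infty)$. On compact subsets of $\Theta$, the model is well defined for large $n$ if $0<a_n\to0$.

\begin{corollary}\label{cor:AR}
Suppose that $a_n\to0$ and $na_n\to\infty$. For every $\theta_0\in\Theta$ and every compact neighborhood $\Theta_0\subset\Theta$ of $\theta_0$, the conclusions of Theorems~\ref{thm:LAN} and~\ref{thm:MLE} hold with
\[
R_n=\diag\bigl((na_n)^{-1/2},n^{-1/2},n^{-1/2}\bigr),\qquad I=\diag\Bigl(\frac1{2c},\frac{\pi^2}6,\frac1{2\si^4}\Bigr).
\]
If $d$ is known, the same holds with the second coordinate deleted.
\end{corollary}

The model of \citet{CM} is the case $d=0$, whose likelihood is explicit and could also be analyzed directly. The corollary shows that the least squares variance $2c$ of \citet{PM} is optimal in the whole mildly integrated range.

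\appendix

\section{Regularity under Power-Law Bounds}\label{app:reg}

\begin{lemma}\label{lem:pow}
Let $A,L_1,L_2\ge1$ and $\alpha\in[0,1)$. Let $\phi>0$ be absolutely continuous on $[1/n,\pi]$ with $|\la\phi'|\le A\phi$, and extend it by $\phi(\la)=\phi(|\la|\vee1/n)$. Suppose that $f$ is even and
\begin{equation}\label{eq:pow}
L_1^{-1}(1\wedge n|\la|)^A\le\frac{f(\la)}{\phi(\la)}\le W(\la):=\begin{cases}1,&|\la|\ge1/n,\\ L_2(n|\la|)^{-\alpha},&|\la|<1/n.\end{cases}
\end{equation}
Then the following hold for all integers $1\le m\le n$, with $K=K(A,\alpha)$.
\begin{enumerate}
\item[(i)] $w_{n,f}\le KL_1W$ and $D_f(m)\le Km\log(eL_1L_2n/m)$.
\item[(ii)] Let $s$ be even and locally absolutely continuous on $(0,\pi]$, with $|\la s'|\le\eps(1\vee(n\la)^{-\gamma})$ for $\gamma=(1-\alpha)/4$. Then some even trigonometric polynomial $u$ of degree at most $m$ satisfies $\|s-u\|_{n,f}^2\le K\eps^2L_1L_2\,n/m$.
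\end{enumerate}
\end{lemma}

Every $f\in\calG_n(A,\alpha)$ satisfies \eqref{eq:pow} with $L_1=1$, $L_2=A$ and $\phi=f$ on $[1/n,\pi]$.

\begin{proof}
(i) The bound on $\phi'$ gives
\begin{equation}\label{eq:temp}
\phi(\nu)\le(1+n|\nu-\la|)^A\phi(\la).
\end{equation}
Since $P_{1/n}(\nu)\le Kn/(1+n^2\nu^2)$, it follows that $P_{1/n}*\log f\ge\log\phi-\log L_1-K$. This proves the first claim. For $J=J(\la,t)$ with $t\ge1/n$, we get in the same way
\[
\av f_J\le KL_2(1+nt)^A\phi(\la),\qquad \av{\log f}_J\ge\log\phi(\la)-A\log(1+nt)-\log L_1-K.
\]
Hence $\omega_f(t)\le\log(L_1L_2)+K\log(1+nt)$, and the second claim follows by integration.

(ii) Put $\tilde s(\la)=s(|\la|\vee1/m)$. Then $|s-\tilde s|\le\eps\log(1/(m\la))$ on $[1/n,1/m]$, and $|s-\tilde s|\le\eps\log(n/m)+K\eps(n\la)^{-\gamma}$ on $(0,1/n)$. By (i) and $2\gamma+\alpha<1$, the quantity $\|s-\tilde s\|_{n,f}^2$ obeys the asserted bound. Let $u$ be the Fourier partial sum of $\tilde s$ of order $m$. As $\av{|\tilde s'|^2}\le\eps^2m$, we have $\av{|\tilde s-u|^2}\le\eps^2/m$ and $\sup|\tilde s-u|^2\le2\eps^2$. Use the first bound for $|\la|\ge1/n$ and the second for $|\la|<1/n$.
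\end{proof}

\begin{proposition}\label{prop:CM}
Assumption~1 of \citet{CM} with invertible $I(\theta_0)$, together with their Assumption~2 or~2E, implies our Assumptions~\ref{ass:1} and~\ref{ass:2}.
\end{proposition}

\begin{proof}
Below, $\eta>0$ may change at each occurrence. It can be made arbitrarily small by enlarging $K$ and keeping $\theta$ close to $\theta_0$. Their Assumption~1 gives \eqref{eq:info}, $\|R_n\|\le n^{-\eps}$ for some $\eps\in(0,1)$ and large $n$, and
\begin{equation}\label{eq:CM1}
n\bigl\langle\|R_n^TD^2f_n^\theta\|^2/(f_n^\theta)^2\bigr\rangle\le Kn^\eta .
\end{equation}
Either of their regularity assumptions provides finite decompositions $\partial_\beta f_n^\theta=\sum_if_{i,\beta}$, for $|\beta|\le3$, and $1/f_n=\sum_k\bar f_k$. For all $i,k$ and $\la\in(0,\pi)$, these satisfy
\[
|f_{i,\beta}|+|\la f_{i,\beta}'|\le Kn^\eta c_{i,k}\la^{-\alpha_{i,k}-\eta},\qquad|\bar f_k|\le K\bar c_{i,k}^{-1}\la^{\bar\alpha_{i,k}-\eta},
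\]
with coefficients and exponents taken at $\theta_0$. Moreover, each pair $(i,k)$ comes with indices $i',k',i^*,k^*$ such that
\begin{align*}
\alpha_{i,k'}&=\bar\alpha_{i',k},& c_{i,k'}/\bar c_{i',k}&\le Kn^\eta,\\
\alpha_{i,k^*}&\le\bar\alpha_{i^*,k},\quad\alpha_{i,k^*}<1,& c_{i,k^*}/\bar c_{i^*,k}&\le Kn^\eta\|R_n\|^{-1/2}.
\end{align*}
Put $\phi_n=\sum_i\min_kc_{i,k}\la^{-\alpha_{i,k}}$, so that $|\la\phi_n'|\le\phi_n\max|\alpha_{i,k}|$. The primed indices give
\begin{equation}\label{eq:CM2}
|\partial_\beta f_n^\theta|+|\la(\partial_\beta f_n^\theta)'|\le K(n/\la)^\eta\phi_n,\qquad\phi_n\le K(n/\la)^\eta f_n .
\end{equation}
The starred indices give $f_n(\la)/f_n(1/n)\le Kn^\eta\|R_n\|^{-1/2}(n\la)^{-\alpha}$ for $\la\le1/n$ and a fixed $\alpha\in[0,1)$. So \eqref{eq:pow} holds with fixed $A$, $L_1=Kn^\eta$ and $L_2=Kn^\eta\|R_n\|^{-1/2}$.

By \eqref{eq:CM2}, $|s_n|+|\la s_n'|\le K\|R_n\|(n/\la)^\eta$. Together with \eqref{eq:info}, this forces $\|R_n\|\ge1/n$ for large $n$. Lemma~\ref{lem:pow} with $m_n=\lceil n^{1-\eps}\rceil$ now yields $D_{f_n}(m_n)\le Km_n\log n$ and $\|s_n-u_n\|_n^2\le Kn^{\eta+\eps}\|R_n\|^{3/2}\to0$. This is Assumption~\ref{ass:2}.

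Finally, $s_n^a-s_n=\int_0^1R_n^TD^2f_n^{\theta_n(ta)}R_na\,dt/f_n$. For $|\la|\ge1/n$, we have $f_n^\theta/f_n\le Kn^\eta$, so by \eqref{eq:CM1} these frequencies contribute at most $Kn^\eta\|R_n\|^2$ to $\|s_n^a-s_n\|_n^2$. By \eqref{eq:CM2}, the others contribute at most $Kn^\eta\|R_n\|^{7/2}$. This proves \eqref{eq:diff}.
\end{proof}

\section{Proof of Corollaries~\ref{cor:mix}--\ref{cor:AR}}\label{app:ex}

All three models are covered by one criterion.

\begin{lemma}\label{lem:crit}
Let $f_n^\theta=\sum_jf_{n,j}^\theta$ be a sum of a fixed number of terms, with $f_{n,j}^{\theta_0}\in\calG_n(A,\alpha)$. Put $\pi_j=f_{n,j}^{\theta_0}/f_n$ and $g_j=\log f_{n,j}^{\theta_n(a)}$. Suppose that for every $r$, all large $n$ and $|a|\le r$,
\[
|\nabla_ag_j|+|\la\partial_\la\nabla_ag_j|+\|D_a^2g_j\|^{1/2}\le K_rb_j(\la),
\]
where $b_j\le\eps_n(1+\log^+\frac1{n\la})$ with $\eps_n\to0$, and $n\int_{1/n}^\pi b_j^4\pi_j^2\,d\la\to0$. Then \eqref{eq:diff} and Assumption~\ref{ass:2} hold.
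\end{lemma}

\begin{proof}
The class $\calG_n(A,\alpha)$ is closed under addition, and $|\la\pi_j'|\le2A$. Since $s_n=\sum_j\pi_j\nabla_ag_j|_{a=0}$, we get $|\la s_n'|\le K\eps_n(1\vee(n\la)^{-\gamma})$. Lemma~\ref{lem:pow} with $m_n=\lceil\eps_nn\rceil$ gives Assumption~\ref{ass:2}. Next, $f_{n,j}^{\theta_n(a)}/f_{n,j}^{\theta_0}\le e^{Kb_j}\le K(1\vee(n\la)^{-\gamma/2})$ for large $n$. Therefore,
\[
|s_n^a-s_n|\le K(1\vee(n\la)^{-\gamma/2})\sum_jb_j^2\pi_j ,
\]
and \eqref{eq:diff} follows from Lemma~\ref{lem:pow}(i).
\end{proof}

We write $L(\la)=\log(e\pi n/\la)$ and drop the index from $\Delta_n$ and $\tau_n$.

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
The summands are $f_{n,j}^\theta=\si_j^2\Delta^{2H_j}f_{H_j}$. Write
\[
f_H=C_H(1-\cos\la)\la^{-1-2H}\bigl(1+\la^{1+2H}G_H(\la)\bigr)\qquad(0<\la\le\pi),
\]
with $G_H$ smooth and positive. This shows that the summands satisfy \eqref{eq:G}, that $\partial_H\log f_H=-2\log\la+O(1)$, and that $\pi_2\le K(1\wedge(n\la)^{-1/2})$. Lemma~\ref{lem:crit} applies with $b_1=n^{-1/2}L$ and $b_2=\tau^{-3/2}L$, because $n\int_{1/n}^\pi b_2^4\pi_2^2\,d\la=O(1/\tau)$.

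It remains to check \eqref{eq:info}. The first two coordinates of $s_n$ are $n^{-1/2}\pi_1v$, which gives the block $V$ by dominated convergence. The last two are
\[
\tau^{-1/2}\pi_2\,\Bigl(\frac{-2\log(\la/\Delta)+O(1)}\tau,\ \si_2^{-2}\Bigr)^T .
\]
Frequencies outside $[\Delta,1]$ contribute $O(1/\tau)$ to their block. Inside, substitute $\la=\Delta^{1-x}$. Then $d\la=\tau\la\,dx$, and $\pi_2^2\la/\Delta\to\beta^2$ boundedly for $0<x<1$. So the block converges to $\frac{T\beta^2}{2\pi}\int_0^1(-2x,\si_2^{-2})^T(-2x,\si_2^{-2})\,dx$, as claimed. The cross terms are at most $K\tau^{-1/2}\int_0^\pi\la^{-1/2}(1+|\log\la|)^2d\la\to0$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:OU} and~\ref{cor:AR}]
The two spectral densities are
\[
\frac{\si^2C_H\Delta^{2H}}2\sum_{k\in\mathbb Z}\frac{|\la+2\pi k|^{1-2H}}{\kappa^2\Delta^2+(\la+2\pi k)^2}
\qquad\text{and}\qquad
\frac{\si^2}{2\pi}\,\frac{(2\sin(|\la|/2))^{-2d}}{c^2a_n^2+4\varphi\sin^2(\la/2)},
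\]
where $\varphi=1-ca_n$. We split the first into the term $k=0$ and the rest. The rest is $\si^2\Delta^{2H}$ times a smooth positive function of $(\la,H,\kappa^2\Delta^2)$. The second density is treated as a single summand. For it, we write $(\kappa,H,\Delta,T)$ in place of $(c,d,a_n,na_n)$ and set $\tau=0$. All estimates below are uniform over a compact box $\Theta_1\subset\Theta$ that contains $\Theta_0$ in its interior.

\emph{Step 1: Regularity.} Since $1/n\le\Delta$ eventually, all summands satisfy \eqref{eq:G}. Put $e_n=\Delta+\Delta^2/(\Delta^2+\la^2)$, so that $\av{e_n^2}\le K\Delta$. Applied to the logarithm of a summand, the derivatives $\partial_\kappa$, $\partial_\kappa^2$, $\partial_\kappa\partial_H$ and $\la\partial_\la\partial_\kappa$ are all $O(e_n)$. Hence Lemma~\ref{lem:crit} applies with $b_j=(e_n/T)^{1/2}+n^{-1/2}L$, because $n\int_0^\pi b_j^4\,d\la\le K(1/T+n^{-1}\log^4n)\to0$.

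\emph{Step 2: Information.} In the fOU model,
\[
s_n=\bigl(T^{-1/2}\partial_\kappa\log f_n,\ n^{-1/2}\partial_H\log(f_n/\Delta^{2H}),\ n^{-1/2}\si^{-2}\bigr)^T .
\]
The function $\partial_H\log(f_n/\Delta^{2H})$ is bounded by $K(1+|\log\la|)$ and converges pointwise to $\partial_H\log f_H$. This gives the block $V$. The function $\nu\mapsto\partial_\kappa\log f_n(\Delta\nu)$ is bounded by $K/(1+\nu^2)$ and converges to $-2\kappa/(\kappa^2+\nu^2)$ for $\nu\ne0$. This gives the entry $\frac1{4\pi}\int_\R4\kappa^2(\kappa^2+\nu^2)^{-2}d\nu=1/(2\kappa)$. The cross terms are $O(\sqrt\Delta\log\Delta^{-1})$.

In the autoregressive model,
\[
\partial_c\log f_n=-2a_n\sum_{k\ge1}\varphi^{k-1}\cos k\la,\qquad\partial_d\log f_n=2\sum_{k\ge1}\frac{\cos k\la}k .
\]
By Parseval's identity, the diagonal of $\frac n2\av{s_ns_n^T}$ is $(a_n/(1-\varphi^2),\pi^2/6,1/(2\si^4))$, and the other entries are $O(\sqrt{a_n}\log a_n^{-1})$. So \eqref{eq:info} holds in both models.

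\emph{Step 3: Condition \eqref{eq:glob}.} Put $\chi=\log(f_n^\theta/f_n)$ and
\[
x=|\kappa-\kappa_0|,\quad y=|H-H_0|,\quad z=\log(\si^2/\si_0^2),\quad t=z-2\tau(H-H_0).
\]
For $\la=\Delta\nu$ with $\nu\in[1,2]$, we have
\[
\la\partial_\la\partial_\kappa\log f_n^\theta=\frac{4\kappa\nu^2}{(\kappa^2+\nu^2)^2}+o(1),\qquad\la\partial_\la\partial_H\log f_n^\theta=-2+o(1).
\]
For a small fixed $\eps$ and $\la\in[\eps,2\eps]$, we have $|\la\partial_\la\partial_H\log f_n^\theta+2|\le1$ for large $n$, while $\partial_\kappa\log f_n^\theta$ and $\la\partial_\la\partial_\kappa\log f_n^\theta$ are $O(\Delta)$. Integrating from $\theta_0$ to $\theta$ gives
\begin{align*}
|\la\chi'|&\ge x/K-3y&&\text{on }[\Delta,2\Delta],\\
|\la\chi'|&\ge y-K\Delta x,\qquad|\chi|\ge|t|-Ky-K\Delta x&&\text{on }[\eps,2\eps].
\end{align*}
If $|\la\chi'|\ge b>0$ on $[\la_0,2\la_0]$, then $|\chi|\ge b/8$ on half of this interval. Also, $\calH_n^2=n\av{\tanh^2(\chi/2)}\ge n\av{1\wedge\chi^2}/9$. Since $x$ and $y$ are bounded, it follows that
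\begin{gather*}
\sqrt T\,x\le K(\calH_n+\sqrt\Delta\sqrt n\,y),\qquad\sqrt n\,y\le K(\calH_n+\sqrt\Delta\sqrt T\,x),\\
\sqrt n\,(1\wedge|t|)\le K(\calH_n+\sqrt n\,y+\sqrt T\,x).
\end{gather*}
For large $n$, all three left-hand sides are therefore at most $K\calH_n$. As $|t|\le K\sqrt n$, we obtain $\sqrt n|t|\le K(1+\calH_n)^2$ and then $|z|\le K(1+\tau)n^{-1/2}(1+\calH_n)^2$.

The coordinates of $R_n^{-1}(\theta-\theta_0)$ have absolute values $\sqrt Tx$, $\sqrt ny$ and $\sqrt n\si_0^2|t+e^z-1-z|$. They are thus at most $K(1+\calH_n)^4$. By Lemma~\ref{lem:pow}(i) and the bounds in Steps 1 and 2,
\[
\|R_n^T\nabla\log f_n^\theta\|_{n,f_n^\theta}\le K(1+\tau|z|)\le K(1+\calH_n)^2 .
\]
This proves \eqref{eq:glob}. If $d$ is known, the same argument applies with $y=0$.
\end{proof}

\section{Technical Tools}\label{app:tools}

\subsection{Trace Approximations}

Fix $f\in\calF$, not necessarily even, and write $\zeta=e^{i\la}$. Let $\varphi_0,\varphi_1,\dots$ be the orthonormal polynomials in $\zeta$ for the inner product $\av{p\bar qf}$. Put
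\[
\Phi_n^f(z)=\sum_{k<n}|\varphi_k(z)|^2=\max_{\deg p<n}\frac{|p(z)|^2}{\av{|p|^2f}},\qquad\rho_n(\la)=\Phi_n^f(e^{i\la})f(\la),
\]
and $\rho_n=0$ for $n\le0$. Then $\av{\rho_n}=n$ for $n\ge1$, and $\rho_n$ increases with $n$. For real $h$, let
\[
B_n(h)=T_n(f)^{-1/2}\,T_n(hf)\,T_n(f)^{-1/2}.
\]
In an orthonormal basis, this matrix represents multiplication by $h$ followed by projection onto the polynomials of degree less than $n$. Hence $\tr B_n(h)=\av{h\rho_n}$. Its operator, trace and Frobenius norms satisfy
\begin{equation}\label{eq:norms}
\|B_n(h)\|_\op\le\sup|h|,\qquad\|B_n(h)\|_1\le\av{|h|\rho_n},\qquad\|B_n(h)\|_F^2\le\av{h^2\rho_n}.
\end{equation}

\begin{theorem}\label{thm:trace}
There is an absolute constant $K$ such that for all $f\in\calF$, all $n,m\ge1$ and all real trigonometric polynomials $u$ of degree at most $m$,
\begin{align}
\bigl|\tr B_n(u)-n\av u\bigr|&\le KD_f(m)\av{|u|},\label{eq:tr1}\\
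\bigl|\tr\bigl(B_n(u)^2\bigr)-n\av{u^2}\bigr|&\le KD_f(m)\av{u^2}.\label{eq:tr2}
\end{align}
Moreover, $\rho_n\le Knw_{n,f}$. In particular, $\|B_n(h)\|_F\le K\|h\|_{n,f}$ for all real $h$.
\end{theorem}

The order of the error in \eqref{eq:tr2} cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $m\ge1$ and $p\ge3$ be integers with $m(p+2)\le n$. Put $f=|1-\zeta^m/2|^{-2p}$ and $u=1+\cos m\la$. Then $D_f(m)\le3mp$ and
\begin{equation}\label{eq:sharp}
\tfrac18mp\le\tfrac98mp-3m\le\tr\bigl(B_n(u)^2\bigr)-n\av{u^2}\le\tfrac98mp .
\end{equation}
If $m=o(n)$ and $mp/n\to\eps\in(0,1)$, the model $f_n^\theta=(1+\theta u)f$ satisfies Assumption~\ref{ass:1} at $\theta_0=0$ with $R_n=n^{-1/2}$ and $I=\frac34$, and we may take $u_n=s_n$. Yet it is LAN with information $\frac34+\frac9{16}\eps$.
\end{proposition}

\subsection{Quadratic Forms and the Likelihood Expansion}

\begin{lemma}\label{lem:quad}
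Let $f=f_n$ and $U_j=B_n(s_{n,j})$. Suppose that $R_n\to0$ is invertible, \eqref{eq:diff} holds and $I$ is positive definite. If
\begin{equation}\label{eq:U}
\|U_j\|_\op\to0,\qquad\tfrac12\tr(U_jU_k)\to I_{jk}\qquad(1\le j,k\le M),
\end{equation}
then all conclusions of Theorem~\ref{thm:LAN} hold. Conversely, if $\|U_j\|_F=O(1)$ for all $j$, then \eqref{eq:LAN} implies \eqref{eq:U}.
\end{lemma}

\section{Proofs}\label{app:proofs}

\subsection{A Key Lemma}

Constants in this subsection and the next are absolute. We need Szeg\H o's bound
\begin{equation}\label{eq:sz}
\Phi_n^f(e^{-t+i\la})\le\frac{\exp(-(P_t*\log f)(\la))}{1-e^{-2t}} .
\end{equation}
It follows by applying the $H^2$ inequality $|F(z)|^2\le\av{|F|^2}/(1-|z|^2)$ to a polynomial times the outer function with modulus $\sqrt f$. We also use $q_k(\la)=k^{-1}\sum_{l<k}\zeta^l$, which satisfies $|q_k|\le1\wedge\pi/(k|\la|)$.

Next we record some properties of $\omega=\omega_f$. Let $J'=J(\la,t')$ and $c=\log\av f_{J'}$. Since $\av{(\log f-c)_+}_{J'}\le\av{fe^{-c}}_{J'}=1$,
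\begin{equation}\label{eq:neg}
\av{(c-\log f)_+}_{J'}\le1+\omega(t').
\end{equation}
If $J=J(\la,t)$ with $t\le t'\le2t$, this gives $c-\av{\log f}_J\le2+2\omega(t')$. By Jensen's inequality and $\av f_J\le2e^c$, we conclude that
\begin{equation}\label{eq:doub}
\int_{J'}f\le e^{2\omega(t')+3}\int_Jf,\qquad1+\omega(t)\le4(1+\omega(t')).
\end{equation}
The second inequality implies
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\frac{1+\omega(2^jh)}{2^jh}\le8D_f(1/h),\qquad D_f(2m)\le8D_f(m).
\end{equation}

\begin{lemma}\label{lem:key}
Let $0<h\le1$ and $Q_h=h^{-1}\int_h^{2h}P_t\,dt$. For all $f\in\calF$ and $n\ge1$,
\[
\sup_\la|(Q_h*\rho_n)(\la)-n|\le KD_f(1/h).
\]
\end{lemma}

\begin{proof}
After a rotation, it suffices to consider $\la=0$. Put $D=D_f(1/h)$, so that $hD\ge1$. Put also $J_j=J(0,2^jh)$, $\omega_j=\omega(2^jh)$ and $c_j=\log\av f_{J_j}$. Throughout, $t\in\{h,2h\}$.

\emph{Step 1: The Poisson mean of $\log f$.} We have $P_t(\nu)\le Kh/(h^2+\nu^2)$ and $c_0\le c_j+j$. By \eqref{eq:neg} and \eqref{eq:sum},
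\begin{equation}\label{eq:st1}
c_0-(P_t*\log f)(0)\le K\sum_{j\ge0}2^{-j}\av{(c_0-\log f)_+}_{J_j}\le K\sum_{j\ge0}2^{-j}(j+1+\omega_j)\le KhD .
\end{equation}

\emph{Step 2: A test polynomial.} For each $j\ge0$ with $2^jh<\pi$, let $k_j=\lceil e\pi/(2^jh)\rceil$ and $N_j=\lceil\omega_{j+1}\rceil+2$. Put $p=\prod_jq_{k_j}^{N_j}$. By \eqref{eq:sum}, $\deg p\le K_0D$ for an absolute constant $K_0$. We have $|q_{k_j}|\le1$ everywhere and $|q_{k_j}|\le1/e$ outside $J_j$. So \eqref{eq:doub} gives
\[
\int_{J_{j+1}\setminus J_j}|p|^2f\le\exp\Bigl(\sum_{i\le j}(2\omega_{i+1}+3-2N_i)\Bigr)\int_{J_0}f\le e^{-j-1}\int_{J_0}f .
\]
Summing over $j$ yields $\av{|p|^2f}\le he^{c_0}$. The coefficients of $p$ are nonnegative and add up to one, so its value at the point $e^{-t}$ is at least $e^{-t\deg p}$. Hence, for $n\ge K_0D$,
\begin{equation}\label{eq:st2}
\log\Phi_{n+1}^f(e^{-t})\ge-\log h-c_0-KhD .
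\end{equation}

\emph{Step 3: Determinants.} Let $G_n(g)=\det(T_n(g)/2\pi)$. For bounded real $v$, choose orthonormal polynomials $p_1,\dots,p_n$ that diagonalize $B_n(e^v)$. By Jensen's inequality,
\begin{equation}\label{eq:jen}
\frac{G_n(fe^v)}{G_n(f)}=\prod_k\av{e^v|p_k|^2f}\ge\exp\av{v\rho_n}.
\end{equation}
Computing the Gram determinant $G_{n+1}(g)$ in the basis $(\zeta-z),\dots,(\zeta-z)\zeta^{n-1},1$ gives Christoffel's identity
\[
G_n(g|\zeta-z|^2)=G_{n+1}(g)\,\Phi_{n+1}^g(z).
\]
Indeed, the squared distance from $1$ to the span of the other basis vectors is $1/\Phi_{n+1}^g(z)$.

Let $z_1,z_2$ be the points $e^{-h},e^{-2h}$, in either order. Take $g=f/|\zeta-z_1|^2$ and $v=\log(|\zeta-z_2|^2/|\zeta-z_1|^2)$. Then \eqref{eq:jen} becomes
\[
\av{v\rho_n}\le\log\Phi_{n+1}^g(z_2)-\log\Phi_{n+1}^g(z_1).
\]
The Poisson integral of $\log|\zeta-z_1|^2$ at $z_2$ is $2\log(1-z_1z_2)$. So \eqref{eq:sz} and \eqref{eq:st1} give
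\[
\log\Phi_{n+1}^g(z_2)\le\log h-c_0+KhD .
\]
Since $g\le f/(1-z_1)^2$, \eqref{eq:st2} gives, for $n\ge K_0D$,
\[
\log\Phi_{n+1}^g(z_1)\ge\log h-c_0-KhD .
\]
Thus $\av{v\rho_n}\le KhD$. Comparing Fourier coefficients shows that $v=\pm h(Q_h-1)$, where the sign depends on the order of $z_1$ and $z_2$. Using both orders proves the lemma for $n\ge K_0D$. For smaller $n$, it follows from $0\le\rho_n\le\rho_{\lceil K_0D\rceil}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace} and Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $F_m$ be the Fej\'er kernel, with $\hat F_m(k)=(1-|k|/m)_+$. If $v$ has degree at most $m$, then $-\partial_t(P_t*v)=mP_t*(v-F_m*v)$. Hence $\av{|v-P_t*v|}\le2mt\av{|v|}$. For $h=1/(6m)$, averaging over $t\in[h,2h]$ gives $\av{|v-Q_h*v|}\le\frac12\av{|v|}$. By a Neumann series, $u=Q_h*v$ for some $v$ with $\av{|v|}\le2\av{|u|}$. Therefore,
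\[
|\av{u(\rho_n-n)}|=|\av{v\,(Q_h*\rho_n-n)}|\le KD_f(6m)\av{|u|}
\]
by Lemma~\ref{lem:key}. With \eqref{eq:sum}, this proves \eqref{eq:tr1}.

The polynomials $\zeta^m\varphi_k$, $0\le k<n-2m$, are orthonormal, and both they and their products with $u$ are polynomials of degree less than $n$. On these vectors, the projection in $B_n(u)$ has no effect. Together with \eqref{eq:norms}, this gives
\begin{equation}\label{eq:sand}
\av{u^2\rho_{n-2m}}\le\tr\bigl(B_n(u)^2\bigr)\le\av{u^2\rho_n}.
\end{equation}
Apply \eqref{eq:tr1} to $u^2$ on both sides and use $m\le D_f(m)$ to obtain \eqref{eq:tr2}.

Finally, in the maximum that defines $\Phi_n^f(\zeta)$ for $|\zeta|=1$, we may assume that $p$ has no zeros in the open disk, since reflecting them preserves $|p|$ on the circle. For $|z|\ge1$ and $r<1$, we have $|r\zeta-z|\ge r|\zeta-z|$. Thus $|p(r\zeta)|\ge r^n|p(\zeta)|$, and so $\Phi_n^f(\zeta)\le e^2\Phi_n^f(e^{-1/n}\zeta)$. Now \eqref{eq:sz} yields $\rho_n\le Knw_{n,f}$.
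\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We have $\omega_f\le2p\log3$, so $D_f(m)\le3mp$. Let $k\ge mp$ and $b=(\zeta^m-\frac12)/(1-\zeta^m/2)$, which is an inner function. The $k$ functions
\[
\frac{\sqrt3}2\,\frac{\zeta^lb^j}{1-\zeta^m/2}\quad(0\le l<m,\ 0\le j<p),\qquad\zeta^lb^p\quad(0\le l<k-mp)
\]
are orthonormal in unweighted $L^2$. Each is a polynomial of degree less than $k$ divided by $(1-\zeta^m/2)^p$. Summing their squared moduli gives $\rho_k=k-mp+mpP_{\log2}(m\la)$. Hence $\av{u^2\rho_k}=\frac32k+\frac98mp$, and \eqref{eq:sand} gives \eqref{eq:sharp}. In the model of the proposition, $s_n^a=n^{-1/2}u$ for all $a$. The last claim thus follows from \eqref{eq:norms}, \eqref{eq:sharp} and Lemma~\ref{lem:quad}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quad} and Theorem~\ref{thm:LAN}}

Put $\Lambda_n(a)=l_n(\theta_n(a))-l_n(\theta_0)$. Unless indicated otherwise, probabilities refer to $\theta_0$. We use that a centered Gaussian quadratic form has $L^p$ norm at most $K_p$ times its standard deviation.

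\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Let $Y=T_n(f_n)^{-1/2}X_n$ and $B(a)=B_n(f_n^{\theta_n(a)}/f_n-1)$. Then $Y$ is standard normal, and under $\theta_n(a)$ its covariance is $\Id+B(a)$. By \eqref{eq:diff} and Theorem~\ref{thm:trace}, uniformly for $|a|\le r$,
\begin{equation}\label{eq:B}
\|\partial_jB(a)-U_j\|_F\to0,\qquad\Bigl\|B(a)-\sum_ja_jU_j\Bigr\|_F\to0 .
\end{equation}
With $G_j=(\Id+B)^{-1}(\partial_jB)(\Id+B)^{-1}$, differentiation gives
\[
\partial_j\Lambda_n(a)=\tfrac12(Y^TG_jY-\tr G_j)-\tfrac12\tr(G_jB).
\]

Assume \eqref{eq:U}. Each linear combination of the variables $\xi_{n,j}=\frac12(Y^TU_jY-\tr U_j)$ is a weighted sum of independent centered $\chi_1^2$ variables whose largest weight vanishes. Hence $\xi_n\to\calN(0,I)$ in law. By \eqref{eq:B}, we have $\|B\|_\op\to0$, $\|G_j-U_j\|_F\to0$ and $\frac12\tr(G_jB)-(Ia)_j\to0$, uniformly for $|a|\le r$. So the remainder $\Xi_n(a)=\Lambda_n(a)-a^T\xi_n+\frac12a^TIa$ satisfies $\sup_{|a|\le r}\E|\nabla\Xi_n(a)|^p\to0$ for all $p$. As $\Xi_n(0)=0$, Morrey's inequality with $p>M$ gives $\sup_{|a|\le r}|\Xi_n(a)|\to0$ in probability.

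Let $\xi\sim\calN(0,I)$, and let $r_n\to\infty$ so slowly that
\[
\P\Bigl(\sup_{|a|\le r_n}|\Xi_n(a)|>1/r_n\Bigr)+\sup_x\bigl|\P(|\xi_n|>x)-\P(|\xi|>x)\bigr|\le e^{-r_n^3}.
\]
Let $\hat a_n$ be a measurable maximizer of $\Lambda_n$ over $|a|\le r_n$, and put $\hat\theta_n=\theta_n(\hat a_n)$. The quadratic expansion gives \eqref{eq:lin}. In particular, $\hat a_n$ is an interior point, and hence a critical point, with probability tending to one. If $\sup_{|a|\le r_n}|\Xi_n|\le1$, then $\Lambda_n(\hat a_n)\ge0$ implies $|\hat a_n|\le K(1+|\xi_n|)$. Since also $|\hat a_n|\le r_n$, we obtain $\P(|\hat a_n|>x)\le Ke^{-x^2/K}$ for all $x>0$.

For bounded $b_n$, Le Cam's third lemma shows that $\hat a_n-b_n\to\calN(0,I^{-1})$ in law under $\theta_n(b_n)$. Moreover,
\begin{equation}\label{eq:L2}
\E e^{2\Lambda_n(b_n)}=\det(\Id-B(b_n)^2)^{-1/2}=O(1).
\end{equation}
By the Cauchy--Schwarz inequality, the tail bound carries over to $\theta_n(b_n)$. Uniform integrability now yields \eqref{eq:eff}.

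For the converse, take $|a|$ so small that $\|B(a)\|_F\le\frac12$ for large $n$. Let $b_k$ be the eigenvalues of $B(a)$ and $\beta_k=b_k/(1+b_k)$. Up to a bounded constant, $\Lambda_n(a)$ has the law of $\frac12\sum_k\beta_k(Y_k^2-1)$. All its moments are bounded, so \eqref{eq:LAN} implies convergence of its cumulants. The second and fourth give $\frac12\sum_k\beta_k^2\to a^TIa$ and $\sum_k\beta_k^4\to0$. Now \eqref{eq:U} follows from \eqref{eq:B} by polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LAN}]
By Assumption~\ref{ass:2} and Theorem~\ref{thm:trace}, we have $\|U_j-B_n(u_{n,j})\|_F\to0$ and $\frac n2\av{u_nu_n^T}\to I$. Since $m_n\le D_{f_n}(m_n)=o(n)$,
\[
\sup|u_n|^2\le(2m_n+1)\av{|u_n|^2}\to0 .
\]
So the first part of \eqref{eq:U} follows from \eqref{eq:norms}. The second follows from \eqref{eq:tr2}, applied to $a^Tu_n$ for $a\in\R^M$. Lemma~\ref{lem:quad} completes the proof.
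\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

For $f=f_n$, put $\mathcal K_n(\la,\nu)=|\sum_{k<n}\varphi_k(e^{i\la})\overline{\varphi_k(e^{i\nu})}|^2f(\la)f(\nu)$. Then
\[
\|B_n(h)\|_F^2=\frac1{4\pi^2}\iint h(\la)h(\nu)\mathcal K_n(\la,\nu)\,d\la\,d\nu .
\]
For white noise, the kernel is $n^2|q_n(\nu-\la)|^2$ and the integral is $\sum_k(n-|k|)_+|\hat h(k)|^2$.

\begin{lemma}\label{lem:bulk}
If $f_n\in\calG_n(A,\alpha)$ and $n|\la_n|\to\infty$, then
\[
\bigl\langle\bigl|\mathcal K_n(\la_n,\cdot)-n^2|q_n(\cdot-\la_n)|^2\bigr|\bigr\rangle=o(n).
\]
\end{lemma}

\begin{proof}
Normalize $f(\la_n)=1$, and write $x=n(\nu-\la_n)$ and $\Phi=\Phi_n^f(e^{i\la_n})$. All $q_k$ are evaluated at $\nu-\la_n$. By \eqref{eq:G}, $f(\nu)\to1$ uniformly for bounded $x$. By \eqref{eq:pow} and \eqref{eq:temp},
\begin{equation}\label{eq:two}
(1+|x|)^{-A}(1\wedge n|\nu|)^A\le f(\nu)\le A(1+|x|)^A(1\vee(n|\nu|)^{-\alpha}).
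\end{equation}
Fix an integer $N\ge A+1$ and a small $\delta>0$. Put $k=\lceil\delta n\rceil$ and $g=q_k^N$, so that $|g|\le(1\wedge\pi/(\delta|x|))^N$. Treating bounded and large $x$ separately, we find $|g|^2\le(1+o(1))f$ on $|\nu|\ge\delta/n$. If $\deg p<n$, then $\deg(pg)<n(1+N\delta)$. Therefore,
\[
\sup|pg|^2\le n(1+N\delta)\av{|pg|^2}\le n(1+N\delta)\Bigl((1+o(1))\av{|p|^2f}+\frac\delta{\pi n}\sup|pg|^2\Bigr).
\]
As $g(\la_n)=1$ and $\delta$ is arbitrary, $\limsup\Phi/n\le1$.

Now take $p=q_{n-Nk}\,g$, which has degree less than $n$ and equals one at $\la_n$. Let $S(x)=(e^{ix}-1)/(ix)$. As functions of $x$, we have $q_n\to S$ and $p\sqrt f\to S((1-N\delta)x)S(\delta x)^N$ in $L^2(\R)$. Indeed, the convergence is locally uniform, and \eqref{eq:two} controls the tails. The second limit tends to $S$ in $L^2(\R)$ as $\delta\to0$. Thus
\begin{equation}\label{eq:test}
\lim_{\delta\to0}\limsup_nn\av{|p\sqrt f-q_n|^2}=0,\qquad\text{while }n\av{|q_n|^2}=1 .
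\end{equation}
Let $p^*$ minimize $\av{|p^*|^2f}$ among polynomials of degree less than $n$ that equal one at $\la_n$. By orthogonality, $\av{|p-p^*|^2f}=\av{|p|^2f}-1/\Phi$. With \eqref{eq:test} and $\limsup\Phi/n\le1$, this gives $\Phi/n\to1$ and $n\av{|p^*\sqrt f-q_n|^2}\to0$. Since $\mathcal K_n(\la_n,\cdot)=\Phi^2|p^*|^2f$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
\emph{Sufficiency.} By \eqref{eq:S}, there are $m_n=o(n)$ such that the Fourier partial sums $u_n$ of $s_n$ of order $m_n$ satisfy $n\av{|s_n-u_n|^2}\to0$. As before, $\sup|u_n|\to0$. By Lemma~\ref{lem:pow}(i), $D_{f_n}(m_n)=o(n)$ and $\|s_n-u_n\|_n=O(1)$. Let $h$ be a coordinate of $s_n-u_n$, and let $E=\{|\la|<\delta/n\}$ with $\delta<1$. By \eqref{eq:norms}, Theorem~\ref{thm:trace} and Lemma~\ref{lem:pow}(i),
\begin{align*}
\|B_n(h1_{E^c})\|_F^2&\le K\delta^{-\alpha}n\av{h^2}\to0,\\
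\|B_n(h1_E)\|_F&\le\av{|h|1_E\rho_n}\le K\|h\|_n\|1_E\|_n\le K\delta^{(1-\alpha)/2}.
\end{align*}
Hence $\|U_j-B_n(u_{n,j})\|_F\to0$, and we conclude as in the proof of Theorem~\ref{thm:LAN}.

\emph{Necessity.} Let $s$ be a coordinate of $s_n$ and $U=B_n(s)$. By Lemma~\ref{lem:quad} and \eqref{eq:info}, $\|U\|_\op\to0$ and $\|U\|_F^2=n\av{s^2}+o(1)$. Fix $\eps>0$. By Lemma~\ref{lem:bulk}, there is $C$ such that the mean in that lemma is at most $\eps n$ whenever $|\la_n|\ge C/n$ and $n$ is large. Write $s=s^{(0)}+s^{(1)}$, where $s^{(0)}=s1_{\{|\la|<C/n\}}$. As above, $\|B_n(s^{(0)})\|_1=O(1)$. Consequently,
\[
\|U\|_F^2\le\|B_n(s^{(1)})\|_F^2+2\tr\bigl(UB_n(s^{(0)})\bigr)=\|B_n(s^{(1)})\|_F^2+o(1).
\]
Both kernels are symmetric, so Schur's test gives
\[
\|B_n(s^{(1)})\|_F^2\le\sum_k(n-|k|)_+|\hat s^{(1)}(k)|^2+\eps n\av{s^2}.
\]
Comparing with $\|U\|_F^2=n\av{s^2}+o(1)$, we arrive at
\[
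n\av{(s^{(0)})^2}+\sum_k(|k|\wedge n)|\hat s^{(1)}(k)|^2\le K\eps+o(1),
\]
with $K$ independent of $\eps$. Thus $\limsup_nn\sum_{|k|>\delta n}|\hat s(k)|^2\le K\eps/\delta$ for $\delta\le1$. Letting $\eps\to0$ proves \eqref{eq:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MLE}}

\begin{proof}
Let $\theta=\theta_n(a)\in\Theta_1$. Put $f=(f_n^\theta+f_n)/2$ and $s=(f_n^\theta-f_n)/(f_n^\theta+f_n)$, and form $B=B_n(s)$ with respect to $f$. After a linear change of variables, the two laws have covariances $\Id\pm B$. Their Hellinger affinity is therefore
\[
\E e^{\Lambda_n(a)/2}=\det(\Id-B^2)^{1/4}\le\exp(-\|B\|_F^2/4).
\]
We have $f\in\calG_n(A,\alpha)$ and $|\la s'|\le A$. Take $m=\lceil\delta n\rceil$, where $\delta>0$ is fixed and so small that the error in \eqref{eq:tr2} is at most $\frac n2\av{u^2}$ for large $n$. This is possible by Lemma~\ref{lem:pow}(i). By Lemma~\ref{lem:pow}(ii), $\|s-u\|_{n,f}\le K$ for some $u$ of degree at most $m$. Theorem~\ref{thm:trace} then gives $\|B\|_F\ge\calH_n(\theta)/\sqrt2-K$, and hence
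\begin{equation}\label{eq:aff}
\E e^{\Lambda_n(a)/2}\le K\exp(-\calH_n(\theta)^2/16).
\end{equation}

Partition $\R^M$ into unit cubes. Since $R_n\to0$, for large $n$ every cube $Q$ whose image under $\theta_n$ meets $\Theta_0$ is mapped into $\Theta_1$. Sobolev's inequality with $p>M$, applied to $e^{\Lambda_n/(2p)}$, yields
\[
\sup_Qe^{\Lambda_n/2}\le K\int_Qe^{\Lambda_n/2}(1+|\nabla\Lambda_n|^p)\,da .
\]
By H\"older's inequality, the expectation of the integrand is at most
\[
\bigl(\E e^{\Lambda_n(a)/2}\bigr)^{1/2}\bigl(\E_{\theta}(1+|\nabla\Lambda_n(a)|^p)^4\bigr)^{1/4}.
\]
Under $\theta$, the coordinates of $\nabla\Lambda_n(a)$ are centered quadratic forms. By Theorem~\ref{thm:trace}, their variances are at most $K\|R_n^T\nabla\log f_n^\theta\|_{n,f_n^\theta}^2$. So \eqref{eq:aff} and \eqref{eq:glob} bound the last display by
\[
K(1+\calH_n(\theta))^Ke^{-\calH_n(\theta)^2/32}\le Ke^{-|a|^c}
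\]
for some $c>0$.

Let $\theta_n(\tilde a_n)$ maximize $l_n$ over $\Theta_0$, so that $\Lambda_n(\tilde a_n)\ge0$. Markov's inequality and summation over the cubes give
\[
\P(|\tilde a_n|>x)\le K\int_{|a|\ge x-\sqrt M}e^{-|a|^c}\,da .
\]
In particular, $\tilde a_n$ is tight, and the locally uniform expansion of Theorem~\ref{thm:LAN} gives \eqref{eq:lin}. By \eqref{eq:L2}, all moments of $\tilde a_n$ are bounded under $\theta_n(b_n)$ for bounded $b_n$. Le Cam's third lemma now yields \eqref{eq:eff}.
\end{proof}

\end{document}
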